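\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\Jm}{\mathbf{J}^{\mathrm{mfc}}}
\newcommand{\Bm}{\mathcal{B}_{\mathrm{mfc}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dC}{\mathrm{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
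\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Optimal Band Rule\\ for a Carbon Market Stability Reserve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A\"id, Cannerozzi and Ferrari modelled a market stability reserve by a stationary mean-field singular control problem with regime switching, and proved that reflection at four thresholds is optimal. We give a short proof of their theorem under the same assumptions. The thresholds come from Brouwer's theorem in $\R^4$, applied to the expected marginal cost along the reflected process. One integration by parts then gives an inequality that both determines the stationary mean and proves optimality. The argument needs no Dynkin game, no Hamilton--Jacobi--Bellman equation and no smooth-fit property. The characterization of the thresholds by an obstacle system and a scalar fixed point is recovered afterwards.
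\end{abstract}

\noindent\textbf{AMS 2020}: 93E20; 49N80; 91B76. \qquad \textbf{JEL}: C61; Q58.

\tableofcontents

\section{Introduction}

The European carbon market corrects imbalances in the supply of emission allowances through its Market Stability Reserve (MSR). The mechanism is a band rule: allowances leave the market when the number in circulation is above an upper threshold, and return when it is below a lower one. A\"id, Cannerozzi and Ferrari \cite{ACF} showed that an optimizing regulator would choose a rule of this shape. In their model the allowance balance is an Ornstein--Uhlenbeck process whose speed depends on a two-state economic regime. The regulator pays proportional intervention costs and a running cost that depends on the stationary mean of the controlled balance. The main theorem of \cite{ACF} states that it is optimal to reflect the balance in an interval that depends only on the current regime.

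The proof in \cite{ACF}, which is the only one we know of, follows the mean-field game method developed without regimes in \cite{Can}; see also \cite{CF}. It freezes the mean and a Lagrange multiplier, and solves the frozen problem through a Dynkin game. The value of the game comes from \cite{Pes}, while smooth fit, the Hamilton--Jacobi--Bellman equation and the verification theorem are adapted from \cite{DFT}. Continuity of the invariant law in the frozen parameters rests on estimates for the free boundaries and on a maximum principle for elliptic systems \cite{Sir}. Three further arguments give the existence of a fixed point, its uniqueness, and optimality for the regulator. For a single regime, two-sided ergodic problems can also be solved with the scale function and the speed measure \cite{Alv,KXYZ}, but those formulas are lost under regime switching.

We work directly with band policies. For a target level $z$ and an arbitrary band, we integrate the marginal cost of deviating from $z$ along the \emph{reflected} process. The resulting function $U$ is monotone in the initial state and constant on each side of the band, whatever the thresholds are. The first-order conditions of the control problem therefore reduce to four scalar equations, which prescribe $U$ at the four thresholds.

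This shortens the proof in three places. First, a single pathwise comparison gives the monotonicity of $U$, its continuity in the thresholds, and the ergodicity of the reflected process. Second, Brouwer's theorem solves the four equations, with no differentiability of $U$ and no ordering of the two intervals. Third, an integration by parts compares the resulting policy with every competitor. The inequality so obtained shows that the stationary mean is a non-decreasing $1$-Lipschitz function of $z$, which determines the target. At that target the same inequality is the statement of optimality.

Several ingredients have earlier sources. The closest precedent for our four equations is the work of Noba and Yamazaki \cite{NY}. For a one-sided discounted problem driven by a L\'evy process, they define the barrier by one equation of the same kind, and then verify optimality through smoothness and variational inequalities. Our integration by parts is the sufficiency argument of the maximum principle for singular control \cite{CH,BR}, used for finite-horizon mean-field problems in \cite{AmCF}. Combining Brouwer's theorem with a projection is the classical way to solve finite-dimensional variational inequalities; see \cite{HS}. The target $z$ already appears in the proof of \cite[Theorem 4.3]{ACF}. Adding two strong-convexity inequalities is the standard argument for proximal maps (see \cite{Mor}), and it gives uniqueness in \cite[Theorem 4.4]{ACF}; here it gives continuity and existence as well.

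Section~\ref{sec:model} recalls the model and states the results. Section~\ref{sec:analysis} derives the main theorem from one lemma and two propositions, which are proved in Appendices~\ref{app:band} and~\ref{app:tracking}. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:char} recovers the fixed-point characterization of \cite{ACF} and is not needed for the main theorem.

\section{Model and main results}\label{sec:model}

\subsection{Allowance balance and interventions}

We keep the setting and notation of \cite{ACF}. A space $(\Omega,\cF,\mathbb F=(\cF_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions carries a Brownian motion $W$ and an independent Markov chain $\eps$ on $\cE=\{1,2\}$, which leaves state $i$ at rate $\gamma_i>0$. As is implicit in \cite{ACF}, the pair $(W,\eps)$ is Markov with respect to $\mathbb F$. Given $i\in\cE$, we write $j$ for the other state and $\pi_i=\gamma_j/(\gamma_1+\gamma_2)$ for the stationary probability of $i$.

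A singular control is an adapted c\`adl\`ag process $A$ with $A_{0-}=0$ whose variation on each bounded interval is integrable. Its Jordan decomposition is $A=A^+-A^-$. With $\sigma>0$, the allowance balance is
\begin{equation}\label{eq:dyn}
\dd X^A_t=-\delta_{\eps_t}X^A_t\,\dd t+\sigma\,\dd W_t+\dd A^+_t-\dd A^-_t,\qquad X^A_{0-}=x,\quad \eps_0=i.
\end{equation}

\begin{assumption}\label{ass}
The depletion rates satisfy $\delta_1>\delta_2>0$.
\end{assumption}

We write $\E_{x,i}$, or simply $\E$, for the expectation under this initial condition. The set $\cB$ consists of the singular controls with
\begin{equation}\label{eq:trans}
\lim_{T\to\infty}\frac1T\,\E|X^A_T|=0.
\end{equation}

\subsection{The regulator's objective}

\begin{definition}\label{def:adm}
A control $A\in\cB$ belongs to $\Bm$ if
\begin{enumerate}[label=(\roman*)]
\item the law of $(X^A_t,\eps_t)$ converges to a unique stationary distribution $p^A_\infty$ whose first marginal has a finite mean $\theta^A$;
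\item $\frac1T\E\int_0^TX^A_t\,\dd t\to\theta^A$ as $T\to\infty$.
\end{enumerate}
\end{definition}

Fix $\rho,\bar\theta\in\R$ and $\varphi,\psi,K_+,K_->0$, and let
\[
l(x,\theta)\coloneqq\rho x+\varphi(x-\theta)^2+\psi(\theta-\bar\theta)^2 .
\]
The regulator minimizes, over $A\in\Bm$,
\begin{equation}\label{eq:cost}
\Jm(A)\coloneqq\varlimsup_{T\to\infty}\frac1T\,\E\Big[\int_0^Tl(X^A_t,\theta^A)\,\dd t+K_+A^+_T+K_-A^-_T\Big].
\end{equation}

\subsection{Optimal band rule}

The following is \cite[Theorem 2.1]{ACF}. As there, $a_+$ denotes a lower threshold, where $A^+$ acts, and $a_-$ an upper one.

\begin{theorem}[Optimal band rule]\label{thm:main}
Under Assumption~\ref{ass}, the functional $\Jm$ has a minimizer $A^\star$ in $\Bm$, and there are real numbers $a^\star_+(i)<a^\star_-(i)$, $i\in\cE$, such that the solution $X^\star=X^{A^\star}$ of \eqref{eq:dyn} satisfies, almost surely for all $t\ge0$,
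\begin{equation}\label{eq:skor}
\begin{gathered}
a^\star_+(\eps_t)\le X^\star_t\le a^\star_-(\eps_t),\\
\int_{[0,t]}\ind_{\{X^\star_{s-}>a^\star_+(\eps_s)\}}\,\dd A^{\star,+}_s
=\int_{[0,t]}\ind_{\{X^\star_{s-}<a^\star_-(\eps_s)\}}\,\dd A^{\star,-}_s=0 .
\end{gathered}
\end{equation}
The policy jumps only at time $0$ and at regime switches, when it moves the balance to the nearest point of the current interval. The thresholds do not depend on the initial condition.
\end{theorem}

We also recover the description of the thresholds in \cite[Proposition 2.2]{ACF}. For $\theta\in\R$, let $\lambda(\theta)\coloneqq2\psi(\bar\theta-\theta)$ and
\[
\cH^\theta_i(U)(x)\coloneqq\Big(\frac{\sigma^2}2U_{xx}-\delta_ixU_x-\delta_iU\Big)(x,i)+\gamma_i\big(U(x,j)-U(x,i)\big)+l_x(x,\theta)-\lambda(\theta).
\]

\begin{proposition}[Characterization of the thresholds]\label{prop:char}
Let Assumption~\ref{ass} hold.
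\begin{enumerate}[label=(\roman*)]
\item For each $\theta$ there is exactly one function $U^\theta:\R\times\cE\to\R$ that is $\dC^1$ in $x$ and, outside a finite set, is $\dC^2$ and satisfies
\begin{equation}\label{eq:obstacle}
\max\Big\{\min\big\{\cH^\theta_i(U^\theta)(x),\,K_--U^\theta(x,i)\big\},\,-K_+-U^\theta(x,i)\Big\}=0.
\end{equation}
The function $U^\theta(\cdot,i)$ is non-decreasing. There are finite $a_+(i,\theta)<a_-(i,\theta)$ such that it equals $-K_+$ exactly on $(-\infty,a_+(i,\theta)]$ and $K_-$ exactly on $[a_-(i,\theta),\infty)$. It is $\dC^2$ away from these two points, and $\cH^\theta_i(U^\theta)=0$ between them.

\item Let $p^\theta_\infty$ be the stationary law of the process reflected at these thresholds. The functions $\mu_i(x)\coloneqq p^\theta_\infty((-\infty,x]\times\{i\})$ form the only continuous pair such that $\mu_i=0$ on $(-\infty,a_+(i,\theta)]$, $\mu_i=\pi_i$ on $[a_-(i,\theta),\infty)$, and $\mu_i$ is a $\dC^2$ solution of
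\begin{equation}\label{eq:cdf}
\frac{\sigma^2}2\mu_i''+\delta_ix\mu_i'=\gamma_i\mu_i-\gamma_j\mu_j\qquad\text{on }\big(a_+(i,\theta),a_-(i,\theta)\big).
\end{equation}

\item The map
\[
\Phi(\theta)\coloneqq\sum_{i\in\cE}\int_\R x\,p^\theta_\infty(\dd x,i)=\sum_{i\in\cE}\Big(\pi_ia_-(i,\theta)-\int_{a_+(i,\theta)}^{a_-(i,\theta)}\mu_i(x)\,\dd x\Big)
\]
has a unique fixed point $\theta^\star$, and $a^\star_\pm(i)=a_\pm(i,\theta^\star)$.
\end{enumerate}
\end{proposition}

\section{Analysis of the band rule}\label{sec:analysis}

Besides standard stochastic calculus, the proof of Theorem~\ref{thm:main} uses two classical facts. The first is Brouwer's theorem: a continuous map of a compact box in $\R^n$ into itself has a fixed point. The second is that a stochastic differential equation with Lipschitz coefficients, reflected at the ends of a fixed non-degenerate compact interval, has a unique strong solution \cite{Tan}.

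\subsection{Reduction to a tracking problem}

For a target $z\in\R$ and $A\in\cB$, define
\[
C^z_T(A)\coloneqq\E\Big[\int_0^T\varphi(X^A_t-z)^2\,\dd t+K_+A^+_T+K_-A^-_T\Big],\qquad
\bfJ(A,z)\coloneqq\varlimsup_{T\to\infty}\frac{C^z_T(A)}T,
\]
with values in $[0,\infty]$. The function $l(x,\theta^A)-\varphi(x-z)^2$ is affine in $x$. By Definition~\ref{def:adm}(ii), its long-run average along $X^A$ is its value at $x=\theta^A$. Hence, for all $A\in\Bm$ and $z\in\R$,
\begin{equation}\label{eq:reduction}
\Jm(A)=\bfJ(A,z)+h_z(\theta^A),\qquad h_z(\theta)\coloneqq\rho\theta+\psi(\theta-\bar\theta)^2-\varphi(\theta-z)^2 .
\end{equation}

\subsection{The optimal band for a fixed target}

A \emph{band} is a vector $a=(a_\pm(i))_{i\in\cE}\in\R^4$ with $a_+(i)<a_-(i)$. Its \emph{band policy} $A$, with balance $X$, is built as follows. At time $0$ and at each regime switch, project the balance onto $[a_+(\eps_t),a_-(\eps_t)]$. Until the next switch, reflect it in that interval. There are finitely many switches in bounded time, so this defines a c\`adl\`ag $\mathbb F$-Markov process $(X,\eps)$, and
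\begin{equation}\label{eq:band}
a_+(\eps_t)\le X_t\le a_-(\eps_t)\ \text{ for all }t\ge0,\qquad \dd A^\pm\text{ is carried by }\{t:X_t=a_\pm(\eps_t)\}.
\end{equation}
The two carriers are disjoint, so $A^+-A^-$ is the Jordan decomposition. Moreover, $A^+$ jumps only when $X_{t-}<a_+(\eps_t)$, and $A^-$ only when $X_{t-}>a_-(\eps_t)$. Thus every band policy satisfies \eqref{eq:skor} for its own thresholds.

\begin{lemma}[Comparison and admissibility]\label{lem:band}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $X,X'$ be generated by bands $a,a'$ from $x,x'$, with the same $(W,\eps)$. Then
\[
X_t-X'_t\le|a-a'|_\infty+e^{-\delta_2t}(x-x')^+,\qquad t\ge0.
\]
\item Suppose that some $z$ satisfies $a_+(i)<z<a_-(i)$ for both $i$. Then the band policy belongs to $\Bm$, its limiting law does not depend on the initial condition, and $\E[A^+_T+A^-_T]=O(T)$ as $T\to\infty$.
\end{enumerate}
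\end{lemma}

\begin{proof}
See Appendix~\ref{app:band}.
\end{proof}

Fix $z$ and let $\Lambda_t\coloneqq\exp(-\int_0^t\delta_{\eps_s}\dd s)$, the fraction of an allowance released at time $0$ that remains at time $t$. For a band $a$ with balance $X$, define the marginal cost
\begin{equation}\label{eq:U}
U^a(x,i)\coloneqq\E_{x,i}\int_0^\infty\Lambda_t\,2\varphi(X_t-z)\,\dd t .
\end{equation}
By Lemma~\ref{lem:band}(i), $U^a(x,i)$ is Lipschitz in $(a,x)$ and non-decreasing in $x$. Because of the initial projection, it is constant for $x\le a_+(i)$ and for $x\ge a_-(i)$. Therefore
\begin{equation}\label{eq:range}
U^a(a_+(i),i)\le U^a(x,i)\le U^a(a_-(i),i),\qquad x\in\R.
\end{equation}
By the Markov property,
\begin{equation}\label{eq:M}
M_t\coloneqq\Lambda_tU^a(X_t,\eps_t)+\int_0^t\Lambda_s\,2\varphi(X_s-z)\,\dd s=\E\Big[\int_0^\infty\Lambda_s\,2\varphi(X_s-z)\,\dd s\,\Big|\,\cF_t\Big]
\end{equation}
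is a bounded c\`adl\`ag martingale.

\begin{definition}\label{def:balanced}
A band $a$ is \emph{balanced for $z$} if, for both $i\in\cE$,
\[
a_+(i)<z<a_-(i),\qquad U^a(a_+(i),i)=-K_+,\qquad U^a(a_-(i),i)=K_- .
\]
\end{definition}

\begin{proposition}[Existence of a balanced band]\label{prop:exist}
For every $z\in\R$ there is a band that is balanced for $z$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:tracking}.
\end{proof}

For each $z$, choose any balanced band and call its policy $A^z$. By Lemma~\ref{lem:band}(ii), $A^z\in\Bm$ and $\Jm(A^z)$ is finite. Let $m(z)\coloneqq\theta^{A^z}$ be its stationary mean.

\begin{proposition}[Optimality with a quadratic gap]\label{prop:gap}
For all $z\in\R$ and $A\in\Bm$,
\[
\bfJ(A,z)\ge\bfJ(A^z,z)+\varphi\big(\theta^A-m(z)\big)^2 .
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:tracking}.
\end{proof}

\subsection{The scalar equation for the target}

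Define
\begin{equation}\label{eq:F}
F(z)\coloneqq h_z'(m(z))=\rho+2\varphi\big(z-m(z)\big)+2\psi\big(m(z)-\bar\theta\big).
\end{equation}
Since $h_z$ is quadratic,
\[
h_z(\theta)=h_z(m(z))+F(z)\big(\theta-m(z)\big)+(\psi-\varphi)\big(\theta-m(z)\big)^2 .
\]
Together with \eqref{eq:reduction} and Proposition~\ref{prop:gap}, this gives, for all $z\in\R$ and $A\in\Bm$,
\begin{equation}\label{eq:key}
\Jm(A)\ge\Jm(A^z)+F(z)\big(\theta^A-m(z)\big)+\psi\big(\theta^A-m(z)\big)^2 .
\end{equation}

\begin{proposition}[Existence and uniqueness of the target]\label{prop:target}
The function $F$ has exactly one zero $z^\star$.
\end{proposition}

\begin{proof}
Let $z>z'$, and write $\Delta z$, $\Delta m$, $\Delta F$ for the increments from $z'$ to $z$. Apply \eqref{eq:key} to the pairs $(z,A^{z'})$ and $(z',A^z)$, and add. The costs are finite and cancel, which leaves
\[
0\le\Delta F\,\Delta m-2\psi(\Delta m)^2=2\varphi(\Delta z-\Delta m)\,\Delta m .
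\]
Hence $0\le\Delta m\le\Delta z$. By \eqref{eq:F}, $\Delta F/\Delta z$ is then a convex combination of $2\varphi$ and $2\psi$. So $F$ is a continuous increasing bijection of $\R$.
\end{proof}

\subsection{Verification for the regulator's problem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A^\star\coloneqq A^{z^\star}$, let $a^\star$ be its band, and let $\theta^\star\coloneqq m(z^\star)$. The choice of $a^\star$ does not involve the initial condition. The policy $A^\star$ belongs to $\Bm$ and, being a band policy, satisfies \eqref{eq:skor} and jumps as stated. Since $F(z^\star)=0$, inequality \eqref{eq:key} reads
\begin{equation}\label{eq:final}
\Jm(A)\ge\Jm(A^\star)+\psi(\theta^A-\theta^\star)^2,\qquad A\in\Bm .
\end{equation}
Thus $A^\star$ is optimal.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The optimal reserve policy is determined by five scalar equations: the four in Definition~\ref{def:balanced} and $F(z)=0$. Inequality \eqref{eq:final} also gives a lower bound on the loss from operating at a different mean, and shows that every optimal policy, of band type or not, has stationary mean $\theta^\star$.

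The proof of Theorem~\ref{thm:main} uses $\delta_1$ and $\delta_2$ only as upper and lower bounds for the depletion rate, and it never compares the intervals of different regimes. It therefore applies to any irreducible chain with $N$ states and positive depletion rates, with Brouwer's theorem used in $\R^{2N}$.

\appendix
\section{Appendices}

\subsection{Band policies}\label{app:band}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
If $f$ is convex and $\dC^1$, a jump from $y_-$ to $y$ increases $f$ by at most $f'(y)(y-y_-)$. We use this bound for the jump terms in the chain rule and in It\^o's formula.

(i) Let $\eta=|a-a'|_\infty$ and $D=X-X'$. The process $D$ has finite variation, and
\[
\dd D_t\le-\delta_{\eps_t}D_t\,\dd t+\dd A^+_t+\dd A'^{\,-}_t .
\]
By \eqref{eq:band}, both $\dd A^+$ and $\dd A'^{\,-}$ are carried by $\{t:D_t\le\eta\}$. So for $f(y)=((y-\eta)^+)^2$,
\[
\dd f(D_t)\le2(D_t-\eta)^+\,\dd D_t\le-2\delta_2f(D_t)\,\dd t .
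\]
Hence $f(D_t)\le e^{-2\delta_2t}f(x-x')$, which implies (i).

(ii) Let $c>0$ be the distance from $z$ to the nearest threshold. By \eqref{eq:band}, $(X_t-z)\,\dd A_t\le-c\,(\dd A^+_t+\dd A^-_t)$. Since $X$ is bounded, It\^o's formula for $(X_t-z)^2$ gives
\[
2c\,\E[A^+_T+A^-_T]\le(x-z)^2+\E\int_0^T\big(\sigma^2-2\delta_{\eps_t}X_t(X_t-z)\big)\dd t\le(x-z)^2+CT .
\]
Boundedness also gives \eqref{eq:trans}, so $A\in\cB$.

Let $(P_t)$ be the semigroup of $(X,\eps)$ on the compact set $S=\{(x,i):a_+(i)\le x\le a_-(i)\}$. Start two copies from points of $S$ with the same $W$. Let their chains be independent until they first meet, at an almost surely finite time $\tau$, and equal afterwards. By (i), applied from time $\tau$, we have $|X_t-X'_t|\le Ce^{-\delta_2(t-\tau)}$ for $t\ge\tau$. Hence $\sup_SP_tf-\inf_SP_tf\to0$ for every continuous $f$ on $S$.

The supremum is non-increasing in $t$ and the infimum is non-decreasing. So $P_tf$ converges uniformly to a constant, which equals $\int f\,\dd p$ for a probability measure $p$ on $S$. By (i), each $P_s$ preserves continuity, so $p$ is stationary; by the convergence, it is the only stationary law. Finally, $\E X_t$ converges to the mean of $p$, and so do its time averages. Thus $A\in\Bm$.
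\end{proof}

\subsection{The tracking problem}\label{app:tracking}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $c\coloneqq\delta_2\min\{K_+,K_-\}/(2\varphi)$, and let $R>\max\{c,|z|\}$ be a constant to be fixed in Step~2. Consider the box of bands
\[
a_+(i)\in[z-R,\,z-c],\qquad a_-(i)\in[z+c,\,z+R],\qquad i\in\cE .
\]
Send $a$ to the vector with coordinates
\[
a_+(i)-\big(U^a(a_+(i),i)+K_+\big),\qquad a_-(i)-\big(U^a(a_-(i),i)-K_-\big),
\]
and project each coordinate back onto its interval. This map is continuous, so it has a fixed point $a$ by Brouwer's theorem. Write $U=U^a$. The fixed-point property gives
\begin{equation}\label{eq:faces}
\begin{aligned}
U(a_+(i),i)<-K_+\ &\Longrightarrow\ a_+(i)=z-c,\\
U(a_+(i),i)>-K_+\ &\Longrightarrow\ a_+(i)=z-R .
\end{aligned}
\end{equation}
We exclude both cases. The upper thresholds are handled by the symmetry
\[
(x,z,W,K_+,K_-)\mapsto(-x,-z,-W,K_-,K_+),
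\]
which exchanges lower and upper thresholds and changes the sign of $U$.

Let $\zeta$ be the time of the first regime switch. For a stopping time $\tau\le\zeta$, optional stopping in \eqref{eq:M} gives
\begin{equation}\label{eq:stop}
U(x,i)=\E_{x,i}\Big[\int_0^\tau e^{-\delta_it}\,2\varphi(X_t-z)\,\dd t+e^{-\delta_i\tau}U(X_\tau,\eps_\tau)\Big].
\end{equation}

\textbf{Step 1.} We show that $-K_+\le U\le K_-$. By \eqref{eq:range}, the minimum $u$ of $U$ over $\R\times\cE$ equals $U(a_+(i),i)$ for some $i$. Suppose that $u<-K_+$. Then $a_+(i)=z-c$ by \eqref{eq:faces}. Starting from $(a_+(i),i)$, we have for $t<\zeta$
\[
2\varphi(X_t-z)\ge-2\varphi c\ge-\delta_iK_+>\delta_iu .
\]
Now \eqref{eq:stop} with $\tau=\zeta$ gives $u>\E[(1-e^{-\delta_i\zeta})u+e^{-\delta_i\zeta}u]=u$, a contradiction. Hence $U\ge-K_+$, and $U\le K_-$ by symmetry.

\smallskip
\textbf{Step 2.} We show that $a_+(i)\neq z-R$ when $R$ is large. Suppose that $a_+(i)=\alpha\coloneqq z-R<0$, and start from $(\alpha,i)$. Let $t_0=1/(2\delta_1)$, $\tau=\zeta\wedge t_0$ and $W^*=\sup_{s\le t_0}|W_s|$. Given $t<\tau$, let $s$ be the last time in $[0,t]$ at which $X_s=\alpha$. On $(s,t]$ the control $A^+$ does not act, and the drift is at most $\delta_1|\alpha|$. Thus
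\[
X_t\le\alpha+\delta_1|\alpha|t_0+2\sigma W^*=\frac\alpha2+2\sigma W^* .
\]
Insert this in \eqref{eq:stop} and use Step~1:
\[
-K_+\le U(\alpha,i)\le\varphi\,(z-R)\,\E\int_0^\tau e^{-\delta_it}\,\dd t+2\varphi t_0\big(2\sigma\E W^*+|z|\big)+K_- .
\]
The two expectations are positive and finite, and depend neither on $R$ nor on the band. We can therefore fix $R$ in advance so large that this inequality and its mirror image fail for both $i$.

\smallskip
By \eqref{eq:faces} and the two steps, $U(a_+(i),i)=-K_+$ for both $i$. By symmetry, $U(a_-(i),i)=K_-$. Since $c>0$, the band is balanced.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $a$ be the band of $A^z$, let $X$ be its balance, and let $Y_t=U^a(X_t,\eps_t)$. By \eqref{eq:band}, \eqref{eq:range} and Definition~\ref{def:balanced},
\begin{equation}\label{eq:slack}
-K_+\le Y_t\le K_-,\qquad (K_++Y_t)\,\dd A^{z,+}_t=(K_--Y_t)\,\dd A^{z,-}_t=0 .
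\end{equation}
Let $B=A-A^z$ and $D=X^A-X$. By \eqref{eq:dyn}, $D_t=\Lambda_tN_t$, where $N_t=\int_{[0,t]}\Lambda_s^{-1}\dd B_s$ has finite variation. In particular, $|D_t|$ is at most the total variation $|B|_t$. Integrating $YD=(\Lambda Y)N$ by parts and using \eqref{eq:M}, we get
\[
Y_TD_T=\int_{[0,T]}Y_t\,\dd B_t-\int_0^T2\varphi(X_t-z)D_t\,\dd t+\int_{(0,T]}N_{t-}\,\dd M_t .
\]
The first integrand is $Y_t$ rather than $Y_{t-}$, which accounts for the common jumps of $Y$ and $B$. The last term is a local martingale. On $[0,T]$ the other three terms are bounded by a constant times the integrable variable $|B|_T$, so the last term has mean zero.

Since $\varphi(X^A_t-z)^2-\varphi(X_t-z)^2=2\varphi(X_t-z)D_t+\varphi D_t^2$, it follows that
\begin{align*}
C^z_T(A)-C^z_T(A^z)=\E\Big[\varphi\int_0^TD_t^2\,\dd t-Y_TD_T&+\int_{[0,T]}(K_++Y_t)\,\dd(A^+_t-A^{z,+}_t)\\
&+\int_{[0,T]}(K_--Y_t)\,\dd(A^-_t-A^{z,-}_t)\Big],
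\end{align*}
where both sides may equal $+\infty$. The last two integrals are non-negative by \eqref{eq:slack}. Jensen's inequality now gives
\[
\frac{C^z_T(A)}T\ge\frac{C^z_T(A^z)}T+\varphi\Big(\frac1T\,\E\int_0^TD_t\,\dd t\Big)^2-\max\{K_+,K_-\}\,\frac{\E|D_T|}T .
\]
As $T\to\infty$, the middle term on the right tends to $\varphi(\theta^A-m(z))^2$ by Definition~\ref{def:adm}(ii), and the last term tends to zero by \eqref{eq:trans}. Taking upper limits proves the claim.
\end{proof}

\subsection{The obstacle system and the fixed point}\label{app:char}

The proof of Theorem~\ref{thm:main} is complete at this point. With a balanced band in hand, the characterization requires only linear differential equations on known intervals. Systems like \eqref{eq:cdf} appear in \cite{DK,DFT}.

\begin{proof}[Proof of Proposition~\ref{prop:char}]
We have $l_x(x,\theta)-\lambda(\theta)=2\varphi(x-Z(\theta))$, where
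\[
Z(\theta)\coloneqq\theta-\frac{\rho+2\psi(\theta-\bar\theta)}{2\varphi}.
\]
Let $z=Z(\theta)$, let $a$ be the band of $A^z$, and write $U=U^a$ and $I_i=[a_+(i),a_-(i)]$.

\smallskip
\textbf{Step 1.} We show that $U$ has the properties in (i). Fix $i$, and let $r=\delta_i+\gamma_i$ and $G(x)=2\varphi(x-z)+\gamma_iU(x,j)$. The function $G$ is continuous and strictly increasing. Take $\tau=\zeta$ in \eqref{eq:stop}, note that $U(X_\zeta,j)=U(X_{\zeta-},j)$, and integrate over the exponential time $\zeta$. This gives
\begin{equation}\label{eq:resolvent}
U(x,i)=\E\int_0^\infty e^{-rt}G(\xi_t)\,\dd t,\qquad x\in I_i,
\end{equation}
where $\xi$ starts at $x$ and is reflected in $I_i$ with the regime frozen at $i$.

By It\^o's formula, any $\dC^2$ solution of the linear problem
\[
\frac{\sigma^2}2u''-\delta_ixu'-ru+G=0\ \text{ on }I_i,\qquad u'=0\ \text{ at both ends},
\]
equals the right side of \eqref{eq:resolvent}. In the same way the homogeneous problem has only the zero solution. Hence a solution $u$ exists, and $u=U(\cdot,i)$ on $I_i$. So $U(\cdot,i)$ is $\dC^1$ on $\R$ and $\dC^2$ away from $a_\pm(i)$, and $\cH^\theta_i(U)=0$ inside $I_i$.

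Since $\xi$ is not constant, \eqref{eq:resolvent} at $x=a_+(i)$ gives $G(a_+(i))<-rK_+$. Therefore $\cH^\theta_i(U)(x)=G(x)+rK_+<0$ for $x<a_+(i)$. It also follows that $u''(a_+(i))>0$, so $U(x,i)>-K_+$ for all $x>a_+(i)$ by monotonicity. The upper threshold is symmetric. Thus $U$ solves \eqref{eq:obstacle} and has the stated contact sets, with $a_\pm(i,\theta)=a_\pm(i)$.

\smallskip
\textbf{Step 2.} We prove uniqueness in (i). Any solution $V$ of \eqref{eq:obstacle} takes values in $[-K_+,K_-]$, with $\cH^\theta_i(V)\ge0$ where $V>-K_+$ and $\cH^\theta_i(V)\le0$ where $V<K_-$. Let $w$ be the difference of two solutions, and write $w_i=w(\cdot,i)$. On $\{w_i>0\}$, outside a finite set, we then have
\[
\frac{\sigma^2}2w_i''\ge\delta_ixw_i'+\delta_iw_i+\gamma_i(w_i-w_j).
\]
Suppose that $s\coloneqq\sup w>0$. For small $\eta>0$, the function $w_i(x)-\eta x^2$ attains a maximum larger than $s/2$ at some $(x_0,i)$. There $w_i'=2\eta x_0$ and $w_i\ge w_j$, so the right side above exceeds $\delta_2s/2$ near $x_0$. If $\sigma^2\eta<\delta_2s/2$, the $\dC^1$ function $w_i(x)-\eta x^2$ is then strictly convex near its maximum, which is impossible. Hence $w\le0$, and exchanging the two solutions gives $w=0$.

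\smallskip
\textbf{Step 3.} We prove (ii). By the occupation-times formula, $X$ spends zero time at any given level. So $p^\theta_\infty$ has no atoms, and the $\mu_i$ are continuous with the stated boundary values.

Let $\chi$ be smooth with compact support in the interior of $I_i$, and let $f(x,k)=\ind_{\{k=i\}}\int_x^\infty\chi(y)\,\dd y$. Reflections and projections do not change $f(X_t,\eps_t)$. It\^o's formula under the stationary law, followed by Fubini's theorem, therefore gives
\[
\int\Big(-\frac{\sigma^2}2\chi'+\delta_ix\chi\Big)\dd\mu_i+\int\chi\,(\gamma_j\mu_j-\gamma_i\mu_i)\,\dd x=0 .
\]
This is \eqref{eq:cdf} in the sense of distributions. It shows that $(e^{\delta_ix^2/\sigma^2}\mu_i')'$ is continuous, so $\mu_i$ is $\dC^2$ inside $I_i$.

If $\tilde\mu$ is another solution, let $v_i=(\mu_i-\tilde\mu_i)/\pi_i$, which vanishes outside the interior of $I_i$. Suppose that $s\coloneqq\max_{x,i}v_i(x)$ is positive and attained at $(x_0,i)$. Since $\pi_i\gamma_i=\pi_j\gamma_j$, the function $w=s-v_i\ge0$ satisfies
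\[
\frac{\sigma^2}2w''+\delta_ixw'-\gamma_iw=-\gamma_i(s-v_j)\le0
\]
inside $I_i$, and $w(x_0)=0$. By the strong maximum principle $w\equiv0$ on $I_i$, whereas $w=s$ at the endpoints. Hence $\mu\le\tilde\mu$, and exchanging the two solutions gives equality.

\smallskip
\textbf{Step 4.} We prove (iii). The second expression for $\Phi$ follows by integration by parts. By Step~1, $\Phi=m\circ Z$. By \eqref{eq:F}, $F(z)=2\varphi\big(z-Z(m(z))\big)$, so $z^\star$ is the only fixed point of $Z\circ m$. Consequently $\theta^\star=m(z^\star)$ satisfies $Z(\theta^\star)=z^\star$, which gives $\Phi(\theta^\star)=\theta^\star$ and $a_\pm(i,\theta^\star)=a^\star_\pm(i)$. Conversely, if $\theta=m(Z(\theta))$, then $Z(\theta)$ is a fixed point of $Z\circ m$. Hence $Z(\theta)=z^\star$ and $\theta=\theta^\star$.
\end{proof}

\end{document}
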